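\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{topsep=4pt,itemsep=2pt,label=\textup{(\alph*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\AC}{\operatorname{AC}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ot}{\widetilde O}

\title{Counting addition chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of addition chains of length $n$ is
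\[
 \gamma\,n^{n-11/6}\exp\{3a_1(n/2)^{1/3}\}\bigl(1+O(n^{-1/5})\bigr),
\]
where $\gamma$ is a positive constant and $a_1$ is the largest zero of
the Airy function. An exact expansion over plane trees writes this
number as the partition function of an area-tilted Poisson walk times
the probability that certain random sums are all new. The walk
supplies the stretched exponential. The probability is asymptotic to a
constant multiple of $n^{-3}$, because almost every coincidence between
two sums comes from two terms with a common summand. We also show that,
with probability tending to one, a uniformly random chain of length
$n$ ends at $\exp(n^{1/3+o(1)})$ and has $n^2/2-n+O(n^{3/4})$ distinct
pairwise sums.
\end{abstract}

\tableofcontents

\section{Introduction}
An addition chain of length $n$ is a sequence of integers
$1=b_0<b_1<\dots<b_n$ in which every term after the first is the sum of
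two earlier terms, possibly equal. Equivalently, it is a set of $n+1$
exponents whose powers can be computed together with $n$
multiplications. Since the work of Scholz, Brauer and Erd\H os
\cite{Sch37,Bra39,Erd60}, most attention has gone to the shortest chain
reaching a given integer; see \cite[Section~4.6.3]{Knu97}. This paper
determines how many chains there are of a given length.

Write $\AC_n$ for this number. The sequence
$1,2,6,25,135,913,7499,\dots$ was considered by Torelli \cite{Tor06} and
is tabulated through $n=15$ in \cite{OEIS}. Exactly $n!$ of the chains
are star chains, in which each step uses the latest term. In the other
direction, a chain can be recovered from the set of index pairs used in
its additions, by always performing the available addition with the
smallest result. Hence
\begin{equation}\label{in:elementary}
 n!\le\AC_n\le\binom{n(n+1)/2}{n}=n!\,(e^2/2)^{n+o(n)}.
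\end{equation}
We know of no sharper published asymptotic estimate. The closest result
is due to De Koninck, Doyon and Verreault \cite[Theorem~1]{DDV26}, who
also use this recovery argument. They show that the number of chains of
length $m+r$ ending in $[2^m,2^{m+1})$ is $e^{O(r)}(m^2/r)^r$ when
$m^{0.9}<r<m$. These chains of length $n$ end above $2^{n/2}$, and the
estimate leaves an exponential factor undetermined. Random star chains
were studied by Wallner \cite{Wal26}; their mean last term is
$\exp\Theta(\sqrt n)$.

Much more is known when one counts acyclic graphs and ignores the
numbers they compute. Elvey Price, Fang and Wallner found an Airy
stretched exponential for relaxed and compacted binary trees
\cite{EFW21}, and Fuchs, Yu and Zhang found one for tree-child networks
\cite{FYZ21}. Both estimates hold up to bounded factors. Asymptotic
equivalents for tree-child networks were then obtained by Pons Viver
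\cite{PV26} and by Maci\'a and Stufler \cite{MS26}. All these works start
from a recurrence with two indices, and no such recurrence is available
for addition chains. Different vertices of a graph of additions may
compute the same integer, and a term of a chain may be a sum in several
ways. The main task is to control these arithmetic coincidences.

\subsection{The principal results}
Let $a_1=-2.338\ldots$ be the largest zero of $\Ai$.
Theorem~\ref{le:main} gives a constant $\gamma>0$ such that
\[
 \AC_n=\gamma\,n^{n-11/6}\exp\{3a_1(n/2)^{1/3}\}
       \bigl(1+O(n^{-1/5})\bigr).
\]
In particular $(\AC_n/n!)^{1/n}\to e$. Neither bound in
\eqref{in:elementary} has the correct exponential order, and star
chains form a proportion $e^{-n+O(n^{1/3})}$ of all chains.

Section~\ref{sec:exact} establishes an exact factorization
$\AC_n=R_n\pi_n$. Here $R_n$ is a weighted count of plane trees and
$\pi_n$ is a probability. Sections~\ref{sec:airy} and~\ref{sec:legal}
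prove that, for positive constants $\gamma_1$ and $\gamma_2$,
\[
 R_n\sim\gamma_1\,n!\,e^n n^{2/3}\exp\{3a_1(n/2)^{1/3}\},
 \qquad \pi_n\sim\gamma_2n^{-3}.
\]
The exponent $3$ is the sum of $1/2$ and $5/2$. The first part is the
cost of never repeating an addition. The second comes from the identity
\begin{equation}\label{in:exchange}
 (x+y)+z=(x+z)+y.
\end{equation}
The estimates of Section~\ref{sec:relations} show that all other
coincidences affect only the constant.

The same representation describes a uniformly random chain $A$ of
length $n$. Theorem~\ref{ty:theorem} states that, with probability
tending to one,
\[
 \frac{n^{1/3}}{5\log^2n}\le\log\max A\le n^{1/3}\log^2n,
 \qquad
 |A+A|=\binom{n+2}2-\frac52n+O(n^{3/4}).
\]
Thus almost all chains end far below the range treated in \cite{DDV26}.

\subsection{Conventions and scope}
A chain is identified with its set of terms. It is counted once,
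however many representations its terms have, and a term need not be
used in a later addition. We write $[k]=\{1,\dots,k\}$. The letters $C$
and $c$ denote positive constants which may change between occurrences.
The notation $\Ot$ hides a fixed power of the logarithm of the large
parameter. An event is \emph{negligible in $m$} if its probability is
$O_B(m^{-B})$ for every $B$.

Besides standard concentration inequalities, we use two classical
facts. The operator $-d^2/dy^2+y$ on $(0,\infty)$, with a Dirichlet
condition at zero, has the simple eigenvalues $|a_1|<|a_2|<\cdots$ and
the complete system of eigenfunctions $\Ai(a_\nu+y)$, where the $a_\nu$
are the zeros of $\Ai$. The hitting time theorem \cite{HK08} concerns a
walk $S_t$ with independent, identically distributed integer steps at
least $-1$. It says that the walk first reaches $-q<0$ at time $t$ with
probability $(q/t)\PP(S_t=-q)$. The constant $\gamma$ is obtained as a
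limit, and we claim neither a closed form nor a numerical value for it.

\section{An exact expansion over plane trees}\label{sec:exact}

\subsection{Profiles and legal labels}
A \emph{profile} of length $n$ is a sequence $d=(d_1,\dots,d_n)$ of
nonnegative integers such that
\[
 q_k:=1+\sum_{j\le k}(d_j-1)\ge1\quad(0\le k\le n),\qquad q_n=1.
\]
Put $d_{n+1}=q_{n+1}=0$. A profile encodes a plane tree on $[n+1]$,
numbered in breadth-first order. The root is $1$, and the $d_k$ children
of $k$ are the integers in $(k-1+q_{k-1},\,k+q_k]$. Write $p(i)$ for the
parent of $i$ and $\sigma_i$ for its number of elder siblings. The
function $p$ is nondecreasing, and
\begin{equation}\label{ex:parent}
 1\le i-p(i)\le q_{p(i)}.
\end{equation}

A \emph{labelling} assigns to each vertex $i\ge2$ a label
$s(i)\in[p(i)]$. It determines the \emph{values}
\[
 x_1=1,\qquad x_i=x_{p(i)}+x_{s(i)}.
\]
Let $A_k=\{x_1,\dots,x_k\}$, with $A_0=\varnothing$, and define
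\begin{equation}\label{ex:forbidden}
 \begin{split}
 F_k&=\{j\le k:x_k+x_j\in A_{k-1}+A_{k-1}\},\\
 I_i&=F_{p(i)}\cup\{s(i'):i'<i,\ p(i')=p(i)\}.
 \end{split}
\end{equation}
The set $I_i$ depends only on labels before $i$. The label $s(i)$ is
\emph{legal} if $s(i)\notin I_i$. Let $\mathcal L_k$ be the event that
$s(2),\dots,s(k)$ are legal. On $\mathcal L_k$ the values
$x_1,\dots,x_k$ are distinct. Indeed, $x_i>1$ for $i\ge2$, and $x_i$
differs from every value with an earlier parent because
$s(i)\notin F_{p(i)}$. By induction, siblings with different labels
also have different values.

\begin{proposition}[Exact expansion]\label{ex:identity}
For every $n\ge1$,
\begin{equation}\label{ex:sum}
 \AC_n=\sum_d\frac{\#\{\text{legal labellings of }d\}}{d_1!\cdots d_n!},
\end{equation}
where the sum is over profiles of length $n$. More precisely, the legal
pairs $(d,s)$ for which $A_{n+1}$ is a prescribed chain have total
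weight one.
\end{proposition}
\begin{proof}
A legal pair has distinct values, so $A_{n+1}$ is a chain of length $n$.
Conversely, fix such a chain $A$ and list its elements as follows. Start
with $x_1=1$. At step $k$ append, in a uniformly random order, the
elements of $A$ lying in
\[
 S_k=(A_k+A_k)\setminus(A_{k-1}+A_{k-1}),
\]
and let $d_k$ be their number. More than $k$ elements have been listed
after step $k\le n$. Otherwise the least unlisted element would lie in
$A_k+A_k=S_1\cup\dots\cup S_k$ and would have been appended. Hence $d$
is a profile. An element appended at step $k$ equals $x_k+x_j$ for a
unique $j\le k$, and this $j$ is a legal label.

Every legal pair with value set $A$ arises from exactly one run, since
$x_i\in S_{p(i)}$ and the sets $S_k$ are disjoint. That run has
probability $1/\prod d_k!$, and these probabilities sum to one.
\end{proof}

Dropping the legality condition gives the \emph{relaxed count}
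\begin{equation}\label{ex:relaxed}
 R_n=\sum_d\prod_{k=1}^n\frac{k^{d_k}}{d_k!}.
\end{equation}
Let $\QQ_n$ be the law on profiles proportional to these summands. Then
$\AC_n=R_n\pi_n$, where $\pi_n$ is the probability that independent
uniform labels on a profile with law $\QQ_n$ are all legal.

\subsection{Guided labels}
Since $\pi_n$ is small, we sample the labels in a way that usually avoids
the illegal ones. Draw a profile from $\QQ_n$, and then treat
$i=2,\dots,n+1$ in turn.
\begin{itemize}
\item If $|I_i|\le\frac12\sqrt{p(i)}$, choose $s(i)$ uniformly in
$[p(i)]\setminus I_i$, and put $\omega_i=1-|I_i|/p(i)$.
\item Otherwise choose $s(i)$ uniformly in $[p(i)]$, and put
$\omega_i=\mathbf1\{s(i)\notin I_i\}$.
\end{itemize}
Denote the joint law by $\PP_n$, and set $W_m=\prod_{p(i)\le m}\omega_i$.
Each $\omega_i$ is zero if $s(i)$ is illegal and lies in $[1/2,1]$
otherwise. For a legal label, its conditional probability times
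$\omega_i$ equals $1/p(i)$. Proposition~\ref{ex:identity} therefore
gives, for a uniformly random chain $A$ and any family $\mathcal E$ of
chains,
\begin{equation}\label{ex:guided}
 \pi_n=\EE_nW_n,\qquad
 \PP(A\in\mathcal E)
 =\pi_n^{-1}\EE_n\bigl[W_n\mathbf1\{A_{n+1}\in\mathcal E\}\bigr].
\end{equation}

\section{The relaxed count: an Airy stretched exponential}\label{sec:airy}
We compare the profile weights with an Airy function, as in
\cite{EFW21}, and use contraction on the complementary subspace to
obtain a limit. Maci\'a and Stufler \cite{MS26} use such a contraction
for a different recurrence. The Airy limit of the transfer operator for
a fixed area tilt goes back to Ioffe, Shlosman and Velenik \cite{ISV15}.
Our operators vary with time and have unbounded asymmetric steps, so we
prove the required estimates directly.

\subsection{An area-tilted walk}
Under the reference law $\PP_0$, let the $d_k$ be independent Poisson
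variables of mean one. Let $X$ have the law of $d_k-1$, so that $\EE X=0$
and $\EE X^2=\EE X^3=1$. For a profile, summation by parts gives
\[
 \prod_{k=1}^nk^{d_k}=(n+1)!\prod_{k=1}^n(1+1/k)^{-q_k}.
\]
Work in the real space $\ell^2(\{1,2,\dots\})$, extending vectors by zero
to $\mathbb Z$, and write $\delta_q$ for the unit vector at $q$. Define
\begin{gather*}
 (T_kf)(q)=(1+1/k)^{-q}\,\EE f(q-X)\quad(q\ge1),\qquad
 \Phi_k=(k+1)^{1/6}\exp\{3a_1(k/2)^{1/3}\},\\
 U_k=\frac{\Phi_{k-1}}{\Phi_k}T_k,\qquad
 U_{j,k}=U_k\cdots U_{j+1},\qquad f_k=U_{0,k}\delta_1.
\end{gather*}
Then \eqref{ex:relaxed} reads
\begin{equation}\label{ai:R}
 R_n=(n+1)!\,e^n\,\Phi_nf_n(1).
\end{equation}

\subsection{Approximate eigenvectors and a gap}
Put $\phi(y)=\Ai(a_1+y)/\Ai'(a_1)$. Then $\phi(0)=0$, $\phi'(0)=1$ and
$\phi''=(y+a_1)\phi$. All derivatives of $\phi$ decay faster than any
exponential. Integration by parts gives
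\begin{equation}\label{ai:integrals}
 \int_0^\infty\phi^2=1,\qquad
 \int_0^\infty\phi\,\phi'''=\frac12,\qquad
 \int_0^\infty\phi\,\bigl(\tfrac12\phi+y\phi'\bigr)=0.
\end{equation}

The reversed walk can jump over the boundary. To account for this, put
$V(q)=0$ for $q\le0$ and
\[
 \sum_{q\ge1}V(q)z^q=\frac z{2(e^{z-1}-z)}
 =\frac z{2(1-z)}\Bigl(1-\sum_{j\ge0}\PP(X\ge j)z^j\Bigr)^{-1}.
\]
The numbers $\PP(X\ge j)$ are positive and sum to one. Hence $V(q)>0$
for $q\ge1$, and the double pole at $1$ is the only singularity in the
closed unit disc. Expanding at that pole, and multiplying the series by
$e^{z-1}/z$, give respectively
\begin{equation}\label{ai:V}
 V(q)=q+\tfrac13+O(e^{-cq}),\qquad \EE V(q-X)=V(q)\qquad(q\ge1).
\end{equation}
With $\theta=\theta_k=(2/k)^{1/3}$, set
\[
 r_k(q)=\theta^{1/2}\phi(\theta q),\qquad
 l_k(q)=\theta^{1/2}\phi(\theta V(q))\qquad(q\ge1).
\]
Riemann sums show that $\|r_k\|=1+O(\theta)$ and $\|l_k-r_k\|=O(\theta)$.

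\begin{lemma}\label{ai:residual}
As $k\to\infty$,
\[
 \|U_kl_{k-1}-l_k\|+\|U_k^*r_k-r_{k-1}\|=O(k^{-1}),\qquad
 \langle U_kl_{k-1}-l_k,r_k\rangle=O(k^{-4/3}).
\]
\end{lemma}
\begin{proof}
First,
\begin{equation}\label{ai:Phi}
 \Phi_k/\Phi_{k-1}=1+\tfrac12a_1\theta^2+\tfrac1{12}\theta^3+O(\theta^4).
\end{equation}
Put $y=\theta q$ and
$g(y)=(1+1/k)^{-y/\theta}\phi(y)=(1-\theta^2y/2)\phi(y)+O(\theta^4e^{-y})$.
This expansion may be differentiated four times. Since $q+X\ge0$ and
$g(0)=0$, we have $(T_k^*r_k)(q)=\theta^{1/2}\EE g(y+\theta X)$ for every
$q\ge1$. Taylor's formula and the Airy equation give
\begin{equation}\label{ai:right}
 (T_k^*r_k)(q)=\theta^{1/2}\Bigl\{(1+\tfrac12a_1\theta^2)\phi(y)
      +\tfrac16\theta^3\phi'''(y)+O(\theta^4e^{-y})\Bigr\}.
\end{equation}

For $l_k$, expand at $y'=\theta V(q)$. By \eqref{ai:V}, the increment
$Y=V(q-X)-V(q)$ satisfies $|Y|\le C|X|$, $\EE Y=0$ and
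$\EE Y^2=1+O(e^{-cq})$. Since $\phi''(y')=O(\theta qe^{-y})$, replacing
$\EE Y^2$ by one costs $O(\theta^3e^{-y})$. All exponential moments of
$X$ are finite, so
\[
 \EE\phi(y'+\theta Y)=\phi(y')+\tfrac12\theta^2\phi''(y')
      +O(\theta^3e^{-y}).
\]
It follows that $\|T_kl_k-(1+a_1\theta^2/2)l_k\|=O(\theta^3)$.

Next, $\theta_{k-1}=\theta\{1+1/(3k)+O(k^{-2})\}$. Thus both
$l_{k-1}(q)-l_k(q)$ and $r_{k-1}(q)-r_k(q)$ have the form
\[
 \frac{\theta^{1/2}}{3k}
 \bigl\{\tfrac12\phi(y)+y\phi'(y)+O(\theta e^{-y})\bigr\}.
\]
Together with \eqref{ai:Phi}, these estimates prove the two norm bounds.
The last integral in \eqref{ai:integrals} also gives
$\langle l_{k-1}-l_k,r_k\rangle=O(\theta^4)$. Pairing \eqref{ai:right}
with $l_{k-1}$ and using the second integral, we obtain
\[
 \langle T_kl_{k-1},r_k\rangle
 =(1+\tfrac12a_1\theta^2)\langle l_k,r_k\rangle
   +\tfrac1{12}\theta^3+O(\theta^4)
 =\frac{\Phi_k}{\Phi_{k-1}}\langle l_k,r_k\rangle+O(\theta^4).\qedhere
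\]
\end{proof}

\begin{lemma}[Contraction]\label{ai:gap}
For all large $k$ and all $w\perp r_{k-1}$,
$\|U_kw\|\le(1-ck^{-2/3})\|w\|$.
\end{lemma}
\begin{proof}
By \eqref{ai:Phi} and $|a_2|>|a_1|$, it suffices to prove
$\liminf\theta^{-2}(1-\|T_kw_k\|^2)\ge|a_2|$ for every sequence of unit
vectors $w_k\perp r_{k-1}$. Pass to a subsequence on which this quantity
has a finite limit $E$. Put $v_k(q)=\EE w_k(q-X)$ for $q\in\mathbb Z$.
Plancherel's identity gives
\begin{equation}\label{ai:energy}
 1-\|T_kw_k\|^2\ge
 \int_{-\pi}^{\pi}\bigl(1-e^{-2(1-\cos t)}\bigr)
       |\widehat w_k(t)|^2\frac{dt}{2\pi}
 +\sum_{q\ge1}\bigl(1-(1+1/k)^{-2q}\bigr)v_k(q)^2.
\end{equation}
The integral is at least $c\sum_{q\in\mathbb Z}(w_k(q+1)-w_k(q))^2$.
Hence $\|v_k-w_k\|=O(\theta)$, and the piecewise linear interpolants
$g_k(y)=\theta^{-1/2}w_k(y/\theta)$ are bounded in $H^1(\mathbb R)$. The
sum in \eqref{ai:energy} shows that
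$\limsup\sum_{q\ge Y/\theta}w_k(q)^2\le E/Y$ for every $Y>0$. By
Rellich's theorem, a subsequence of $g_k$ converges in $L^2(\mathbb R)$
to a function $g\in H^1(\mathbb R)$. This function vanishes on
$(-\infty,0]$, has norm one, and is orthogonal to $\phi$.

Divide \eqref{ai:energy} by $\theta^2$ and substitute $t=\theta\xi$ and
$q=y/\theta$. The two weights tend to $\xi^2$ and $y$, uniformly on
bounded sets. Restrict to bounded sets, pass to the limit, and then
remove the restriction. This gives $E\ge\int_0^\infty(g'^2+yg^2)$, which
is at least $|a_2|$ by the min--max principle.
\end{proof}

\subsection{Products of the transfer operators}
\begin{proposition}\label{ai:products}
There are uniformly bounded linear functionals $\alpha_j$ on $\ell^2$,
with $\alpha_0(\delta_1)>0$, such that the following hold uniformly for
$\|f\|\le1$.
\begin{enumerate}
\item $\|U_{j,n}f\|\le C$ for $j\le n$.
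\item $|(U_{j,n}f)(1)|\le Cn^{-1/2}$ for $j\le n-n^{2/3}$.
\item $(U_{j,n}f)(1)=n^{-1/2}\{\alpha_j(f)+O(n^{-1/3})\}$ for $j\le n/2$.
\end{enumerate}
Moreover, $\|f_k-\beta l_k\|=O(k^{-1/3})$ for a constant $\beta$.
\end{proposition}
\begin{proof}
A bounded number of initial steps changes only the constants, so we may
take $j$ large. Write $U_{j,k}f=\beta_kl_k+w_k$ with $w_k\perp r_k$. Then
\[
 (\beta_k-\beta_{k-1})l_k+w_k
   =\beta_{k-1}(U_kl_{k-1}-l_k)+U_kw_{k-1},
\]
and $\langle U_kw_{k-1},r_k\rangle=\langle w_{k-1},U_k^*r_k-r_{k-1}\rangle$.
Lemmas~\ref{ai:residual} and~\ref{ai:gap} give
\begin{equation}\label{ai:system}
 \begin{split}
 |\beta_k-\beta_{k-1}|&\le Ck^{-4/3}|\beta_{k-1}|+Ck^{-1}\|w_{k-1}\|,\\
 \|w_k\|&\le(1-ck^{-2/3})\|w_{k-1}\|+Ck^{-1}|\beta_{k-1}|.
 \end{split}
\end{equation}
The quantity $|\beta_k|+(C/c)k^{-1/3}\|w_k\|$ therefore grows at step $k$
by a factor at most $1+O(k^{-4/3})$. Hence $\beta_k=O(1)$, and induction
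in the second inequality yields
\begin{equation}\label{ai:w}
 \|w_k\|\le Ck^{-1/3}+e^{-c(k^{1/3}-j^{1/3})}\|w_j\|.
\end{equation}
This proves (a). The first inequality in \eqref{ai:system} now shows that
$\beta_k$ has a limit $\beta_\infty$. For $k\ge3j/2$, both
$\beta_k-\beta_\infty$ and $\|w_k\|$ are $O(k^{-1/3})$. This proves the
last assertion.

We next pass from the norm to the first coordinate. Let
$n-2n^{2/3}\le k\le n$ and $t=n-k+1$, so that $\Phi_k/\Phi_n=O(1)$. A path
at height one reaches zero in one more step with probability $1/e$. By
the hitting time theorem, the kernel of $U_{k,n}$ from $q$ to $1$ is
therefore at most $C(q/t)\PP(S_t=-q)$, where $S_t$ is a sum of $t$ copies
of $X$. Since $\max_q\PP(S_t=q)=O(t^{-1/2})$ and $\EE S_t^2=t$,
Cauchy--Schwarz gives
\begin{equation}\label{ai:smoothing}
 |(U_{k,n}g)(1)|\le Ct^{-3/4}\|g\|.
\end{equation}
Put $m=n-\lceil n^{2/3}\rceil$. Telescoping gives
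\[
 U_{j,n}f=\beta_ml_n+U_{m,n}w_m
    +\beta_m\sum_{k=m+1}^nU_{k,n}(U_kl_{k-1}-l_k).
\]
By \eqref{ai:smoothing}, its first coordinate is
$\beta_ml_n(1)+O(n^{-1/2}\|w_m\|+n^{-5/6})$. Since
$l_n(1)=\sqrt{2/n}\,V(1)(1+O(n^{-1/3}))$, assertions (b) and (c) follow
with $\alpha_j(f)=\sqrt2\,V(1)\beta_\infty$.

It remains to prove positivity. For $f=l_j$ we have $\beta_j=1$ and
$w_j=0$, so \eqref{ai:system} and \eqref{ai:w} give
$\beta_\infty=1+O(j^{-1/3})$. Fix $j$ so large that this is positive.
Then $\alpha_j(\delta_q)>0$ for some $q$, while (c) shows that $\alpha_j$
is nonnegative on nonnegative vectors. All coordinates of $f_j$ are
positive. Hence $\alpha_0(\delta_1)=\alpha_j(f_j)>0$.
\end{proof}

Substituting part (c) into \eqref{ai:R} determines the relaxed count.

\begin{corollary}\label{ai:relaxed}
There is $\gamma_1>0$ such that
\[
 R_n=\gamma_1\,n!\,e^nn^{2/3}\exp\{3a_1(n/2)^{1/3}\}
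     \bigl(1+O(n^{-1/3})\bigr).
\]
\end{corollary}

\subsection{Change of measure and typical profiles}
Concentration estimates can be moved from the reference walk to $\QQ_n$
at a cost $e^{O(n^{1/3})}$. This device is used by Pons Viver in the
proof of the $5/8$ law in \cite{PV26}. We need a local version, whose
cost depends only on the time interval involved.

\begin{lemma}\label{ai:transfer}
\begin{enumerate}
\item Let $0\le j<k\le n$, and let $E$ be a set of paths
$(q_j,\dots,q_k)$. Suppose that on $E$ we have $(d_{j+1},\dots,d_k)\in E'$
and $\prod_{i=j+1}^k(1+1/i)^{-q_i}\le\eta$. Then
\[
 \QQ_n(E)\le Ck^{1/2}\,\frac{\Phi_j}{\Phi_k}\,\eta\,\PP_0(E').
\]
\item If $n'\ge n\ge2k$, the laws of $(d_1,\dots,d_k)$ under $\QQ_n$ and
$\QQ_{n'}$ have total variation distance $O(n^{-1/3})$.
\item Under $\QQ_n$, the expectation of $\sum_{k\le n}1/q_k$ is
$O(n^{2/3})$.
\end{enumerate}
\end{lemma}
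\begin{proof}
Let $U^E$ be the operator $U_{j,k}$ with its path sum restricted to $E$.
Then
\[
 \QQ_n(E)=(U_{k,n}U^Ef_j)(1)/f_n(1).
\]
The kernel of $U^E$ is dominated by a convolution kernel of mass
$(\Phi_j/\Phi_k)\eta\PP_0(E')$, and this mass bounds its norm.
Proposition~\ref{ai:products} gives $\|f_j\|\le C$, $f_n(1)\ge cn^{-1/2}$
and $|(U_{k,n}g)(1)|\le C(k/n)^{1/2}\|g\|$. This proves (a).

For (b), take $j=0$ and $g=U^E\delta_1$. Since $0\le g\le f_k$, both
probabilities equal $\alpha_k(g)/\alpha_0(\delta_1)+O(n^{-1/3})$,
uniformly in $E$.

For (c), let $g(q)=f_k(q)/q$. The approximation of $f_k$ by $\beta l_k$
and the bound $l_k(q)/q=O(\theta^{3/2}e^{-\theta q})$ give
$\|g\|=O(k^{-1/3})$. By Proposition~\ref{ai:products}(b), the expectation
of $1/q_k$ is $O(k^{-1/3})$ for $k\le n-n^{2/3}$. Each remaining term is
at most one.
\end{proof}

Call a profile \emph{tame at $m$} if
\[
 d_j\le\log m\quad\text{and}\quad q_j\le m^{1/3}\log^2m
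 \qquad\text{for all }j\le m.
\]

\begin{lemma}\label{ai:typical}
Uniformly for $n\ge m$, outside an event negligible in $m$, a profile
with law $\QQ_n$ is tame at $m$, and each of the sums
\[
 \sum_{k\le m}\binom{d_k}2,\qquad\sum_{k\le m}\sigma_k,\qquad
 \sum_{k\le m}d_k\sigma_k
\]
equals $m/2+O(m^{3/4})$.
\end{lemma}
\begin{proof}
Lemma~\ref{ai:transfer}(a), applied to single steps, shows that
$\max_{k\le m}d_k>\log m$ is negligible. Off this event,
$q_k\le1+k\log m$, which suffices for $k\le m^{1/3}$. For
$m^{1/3}<k\le m$, take $j=k-\lfloor k^{2/3}\rfloor$, so that
$\Phi_j/\Phi_k=O(1)$. Suppose $q_k>k^{1/3}\log^2k$. One possibility is
that $q_k-q_i>\frac12k^{1/3}\log^2k$ for some $j<i\le k$, an event of
$\PP_0$-probability at most $ke^{-c\log^4k}$. Otherwise all these $q_i$
exceed $\frac12k^{1/3}\log^2k$, and we may take $\eta=e^{-c\log^2k}$. Both
cases are negligible by Lemma~\ref{ai:transfer}(a).

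For the sums, note that $\sigma_k$ is determined by $d_1,\dots,d_{k-1}$.
Under $\PP_0$, set it to zero once the walk has reached zero. Truncate
$d_k$ and $\sigma_k$ at $\log m$. This changes nothing on tame profiles,
and changes the conditional means below by less than any power of $1/m$.
By Azuma's inequality, the truncated versions of
\[
 \sum_{k\le m}\Bigl\{\binom{d_k}2-\frac12\Bigr\}
 \qquad\text{and}\qquad\sum_{k\le m}(d_k-1)\sigma_k
\]
exceed $m^{3/4}$ in absolute value with $\PP_0$-probability at most
$C\exp(-cm^{1/2}/\log^4m)$. This outweighs $\Phi_0/\Phi_m=e^{O(m^{1/3})}$.
Finally, $\sum_{k\le m}\binom{d_k}2=\sum_{i\le m+q_m}\sigma_i$, which
differs from $\sum_{k\le m}\sigma_k$ by at most $q_m\log m$.
\end{proof}

\section{Additive relations among the values}\label{sec:relations}
Fix a profile and an integer $m_0\ge1$. A random labelling is
\emph{nearly uniform after $m_0$} if it has the following two properties.
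\begin{itemize}
\item For $2\le i\le m_0$ we have $s(i)=p(i)=i-1$, so that $x_i=2^{i-1}$.
\item For $i>m_0$, given the earlier labels, $s(i)$ is uniform on a
subset of $[p(i)]$ which omits at most $\frac12\sqrt{p(i)}$ points.
\end{itemize}
In particular, each value of such a later label has conditional
probability at most $2/p(i)$. The guided labelling is nearly uniform
after $1$. Larger $m_0$ will be needed only to prove that $\gamma>0$.

Throughout this section the labelling is nearly uniform after $m_0$, the
integer $k$ is large, and $m_0\le k\le n+1$. We put
$M=\max(m_0,k^{1/4})$ and assume that the profile is tame at every
integer in $[M,k]$. All constants are independent of $m_0$ and of the
profile. By \eqref{ex:parent},
\begin{equation}\label{re:step}
 i-p(i)\le i^{1/3}\log^2i\qquad(M\le i\le k).
\end{equation}

Let $G$ be the multigraph on $[k]$ with a \emph{tree edge} $\{i,p(i)\}$
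and a \emph{label edge} $\{i,s(i)\}$ for each $2\le i\le k$. Distance
along tree edges alone is called \emph{tree distance}. Call the labelling
of $[k]$ \emph{sparse} if no vertex is used as a label more than
$\log^3k$ times, and at most $\log^3k$ indices $i>m_0$ have $s(i)=p(i)$.
For each of these counts, the conditional probabilities over $i>m_0$ sum
to at most $\mu=\sum_{j\le k}2d_j/j=O(\log^2k)$. The probability of $t$
or more occurrences is at most $\mu^t/t!$. Hence the labelling is sparse
outside an event negligible in $k$. In that case every ball of bounded
radius in $G$ has $\Ot(1)$ vertices.

\subsection{Growth and anti-concentration}
A \emph{dyadic interval} is an interval $[2^h,2^{h+1})$ with
$h\in\mathbb Z$.

\begin{lemma}\label{re:growth}
Let $M\le m\le k$. Outside an event negligible in $m$, every dyadic
interval contains $x_i$ for at most $3m^{2/3}\log^2m$ indices $i\le m$.
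\end{lemma}
\begin{proof}
Since $1\le x_i\le2^{i-1}$, it suffices to treat one interval
$[2^h,2^{h+1})$. Put $N=\lceil m^{2/3}\log^2m\rceil$, and let $\nu$ be the
$N$th index whose value lies in this interval. We may assume $\nu\le m$,
and necessarily $\nu>m_0$. Condition on the labels up to $\nu$.

Fix $\nu+N<i\le m$. By tameness at $m$, the ancestral line
$i,p(i),p(p(i)),\dots$ contains at least $m^{1/3}-1$ vertices whose parent
is at least $\nu$. Each of their labels falls among the $N$ indices
already found with conditional probability at least
$(N-\sqrt m)/m\ge N/(2m)$. These probabilities sum to at least
$\frac13\log^2m$, so two of the labels do so outside a negligible event.
Then $x_i\ge2^{h+1}$. A union bound over $i$ leaves at most $2N$ indices
in the interval.
\end{proof}

The next lemma is an elementary estimate of Littlewood--Offord type.

\begin{lemma}\label{re:anti}
Let $Y_1,\dots,Y_t$ be independent positive random variables, each of
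which gives mass at most $\eta$ to every dyadic interval. For nonzero
reals $\lambda_1,\dots,\lambda_t$ and any real $v$,
\[
 \PP\Bigl(\sum_u\lambda_uY_u=v\Bigr)\le C_t\,\eta^{\lfloor t/2\rfloor}.
\]
\end{lemma}
\begin{proof}
Put $Z_u=\lambda_uY_u$. At the cost of a factor $t!$, restrict to the
event $|Z_1|\ge\dots\ge|Z_t|$. If the sum is $v$, then for every odd
$u<t$ either
\[
 \frac{|Z_u|}{2t}\le|Z_{u+1}|\le|Z_u|
 \qquad\text{or}\qquad
 \tfrac12|Z_u|\le|v-Z_1-\dots-Z_{u-1}|\le\tfrac32|Z_u|.
\]
Given $Z_1,\dots,Z_{u-1}$, each alternative has probability $O_t(\eta)$.
Multiply these bounds over the odd $u<t$.
\end{proof}

\subsection{Every small relation has a short derivation}
Let $e_1,\dots,e_k$ be the standard basis of $\mathbb Z^k$, and put
$x=(x_1,\dots,x_k)$. The \emph{defining relations}
$\rho_i=e_i-e_{p(i)}-e_{s(i)}$ satisfy $\rho_i\cdot x=0$. Every
$z\in\mathbb Z^k$ has a unique expansion
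$z=\lambda_1e_1+\sum_{i=2}^k\lambda_i\rho_i$, and its coefficients satisfy
\begin{equation}\label{re:lambda}
 \lambda_v=z_v+\sum_{p(i)=v}\lambda_i+\sum_{s(i)=v}\lambda_i,
 \qquad \lambda_1=z\cdot x.
\end{equation}
Call a vertex \emph{low} if it is at most $k^{1/4}$, and let $\Lambda(z)$
be the set of vertices $i$ which are not low and have $\lambda_i\ne0$.

\begin{proposition}[Short derivations]\label{re:short}
There is an absolute constant $D$ such that, with probability
$1-O(k^{-10})$, every $z\in\mathbb Z^k$ with $\|z\|_1\le4$ and
$z\cdot x=0$ satisfies $|\Lambda(z)|\le D$.
\end{proposition}
\begin{proof}
There are $O(k^4)$ vectors to consider. Fix one, and let
$i_1>i_2>\cdots$ be the indices with $\lambda_i\ne0$. Let $g$ be a large
constant and $L=g^2$. We first show that
\begin{equation}\label{re:goal}
 \PP(z\cdot x=0,\ i_L\text{ exists and exceeds }M)=O(k^{-14}).
\end{equation}

\paragraph{Elimination from the top.}
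Put $z^{(t)}=z-\sum_{u\le t}\lambda_{i_u}\rho_{i_u}$. Then $i_{t+1}$ is the
largest index in the support of $z^{(t)}$, and $\lambda_{i_{t+1}}$ is the
coordinate there. Thus the \emph{trace} $(s(i_1),\dots,s(i_t))$ determines
$z^{(t)}$ and $i_1,\dots,i_{t+1}$. A prescribed trace occurs exactly when
$t$ specified labels take specified values. If its last index $i_t$
exceeds $M$, its probability given all labels before $i_t$ is at most
$\prod_{u\le t}2/p(i_u)$, as one sees by exposing the labels in increasing
order. Consequently, at the cost of a factor $2^L$, we may estimate the
probability of a set of traces by drawing each label uniformly when the
elimination reaches it.

Split $i_1,\dots,i_L$ into $g$ consecutive groups of $g$ indices. Say that
there is a \emph{jump} between $i_u$ and $i_{u+1}$ if $i_{u+1}<p(i_u)$.

\paragraph{A group without a jump.}
Fix the group and its last index $i_t=m>M$; there are $O(k)$ choices. By
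\eqref{re:step}, the whole group lies in $[m,m+\sqrt m]$. Condition on the
labels before $m$. We may assume that $x_1,\dots,x_{m-1}$ satisfy the
bound of Lemma~\ref{re:growth}. The vector $z^{(t)}$ is supported on
$[m-1]$ and $z\cdot x=z^{(t)}\cdot x$, so the event now depends only on the
trace.

Reveal the trace completely before the group. Within the group reveal only
$\max(s(i_u),m-1)$, and call the labels below $m$ \emph{hidden}. Hidden
labels do not affect coordinates at or above $m$. The revealed information
therefore decides whether the group has the prescribed position, and it
determines the indices and coefficients of the group.

A vertex in $[m,m+\sqrt m]$ has a label at least $m$ with probability
$O(m^{-1/2})$. Apart from an event of probability $O(m^{-g/4})$, at least
$g/2$ labels are thus hidden. Given the revealed information, these are
independent and uniform on initial intervals of $[m-1]$ of size at least
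$m/2$. Moreover,
\[
 z^{(t)}\cdot x=v+\sum_{s(i_u)\text{ hidden}}\lambda_{i_u}x_{s(i_u)}
\]
for a known number $v$. Lemma~\ref{re:anti} applies with
$\eta=O(m^{-1/4})$. Since $m>k^{1/4}$, this case has total probability
$O(k^{1-\lfloor g/4\rfloor/16})$.

\paragraph{A jump in every group.}
List as \emph{sources} the at most four vertices in the support of $z$,
followed by $s(i_1),\dots,s(i_L)$. Consider a jump between $i_u$ and
$i_{u+1}$, and put $v=p(i_u)$. Then $i_{u+1}<v<i_u$, so $\lambda_v=0$, and
different jumps give different vertices $v$. Let $\Gamma_v$ be the subtree
consisting of $v$ and all descendants reached from it through vertices with
nonzero coefficients. These descendants are among $i_1,\dots,i_u$. The
subtrees are disjoint, because $v$ is the nearest ancestor with zero
coefficient of every other vertex in $\Gamma_v$.

By \eqref{re:lambda}, every leaf of $\Gamma_v$ is a source. If there is
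only one leaf, then $v$ has exactly one child with a nonzero coefficient,
and $\lambda_v=0$ forces $v$ to be a source too. Hence each $\Gamma_v$
contains two sources at tree distance at most $L$.

We obtain $g$ disjoint pairs of sources. In at least $g-2$ of them, the
later source is a label which falls within tree distance $L$ of an earlier
source. By tameness, only $\Ot(1)$ vertices are that close to the earlier
sources. Each step therefore does this with conditional probability
$\Ot(k^{-1/4})$, and the present case has probability $\Ot(k^{-(g-2)/4})$.
Taking $g$ large proves \eqref{re:goal}.

\paragraph{The initial segment.}
If $M=k^{1/4}$, the proposition follows. Otherwise eliminate the fewer than
$L$ indices above $M=m_0$. Each elimination at most doubles the $\ell^1$
norm, so the remaining vector $z'$ has $\|z'\|_1\le2^{L+2}$. For $i<m_0$,
equation \eqref{re:lambda} becomes $\lambda_i=z'_i+2\lambda_{i+1}$. Sum the
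inequalities $2|\lambda_{i+1}|\le|\lambda_i|+|z'_i|$ and use $\lambda_1=0$.
This gives $\sum_{i\le m_0}|\lambda_i|\le\|z'\|_1$, so $D=L+2^{L+2}$
suffices.
\end{proof}

\subsection{The forbidden labels}
For $i\ge2$ define
\begin{align*}
 \mathcal N_i(v)&=\bigl\{j:\{v,j\}=\{p(i'),s(i')\}
            \text{ for some }2\le i'<i\bigr\},\\
 F_i^\circ&=\mathcal N_i(p(i))\cup\mathcal N_i(s(i)),
\end{align*}
and put $F_1^\circ=\varnothing$. If $x_i=x_v+x_w$ and $x_{i'}=x_v+x_j$, then
$x_i+x_j=x_{i'}+x_w$. Thus $F_i^\circ\subseteq F_i$. These are the labels
forbidden by the identity \eqref{in:exchange}.

\begin{proposition}\label{re:forbidden}
\begin{enumerate}
\item $\PP(\mathcal L_k\text{ holds and }|F_k|>k^{1/3})=O(k^{-10})$.
\item If $m_0=1$, then
$\EE\bigl[(|F_k|-|F_k^\circ|)\mathbf1_{\mathcal L_k}\bigr]=\Ot(k^{-5/12})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume $\mathcal L_k$, sparseness, and the conclusion of
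Proposition~\ref{re:short}. The last two fail with probability
$O(k^{-10})$, which is harmless in both assertions.

Let $j\in F_k$, say $x_k+x_j=x_u+x_v$ with $u,v<k$, and put
$z=e_k+e_j-e_u-e_v$. The values are positive and distinct, so no nonempty
proper subsum of $x_k+x_j-x_u-x_v$ vanishes. In particular
$j\notin\{u,v\}$. Let $G_z$ be the spanning subgraph of $G$ formed by the two
edges of each $i\in\Lambda(z)$. It has at most $2D$ edges. If a component
$\Gamma$ of $G_z$ has no low vertex, then
\begin{equation}\label{re:component}
 z|_\Gamma=\sum_{i\in\Lambda(z)\cap\Gamma}\lambda_i\rho_i,
 \qquad\text{and hence}\qquad z|_\Gamma\cdot x=0.
\end{equation}
Such a component contains all or none of the support of $z$. Therefore $j$
lies within distance $2D$ in $G$ of $k$ or of a low vertex. Sparseness gives
$|F_k|=\Ot(k^{1/4})$, which proves (a).

\paragraph{Clean neighbourhoods.}
Call $k$ \emph{clean} if the ball of radius $2D$ about $k$ in $G$ has no low
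vertex and induces a tree; a double edge counts as a cycle. We claim that
$F_k=F_k^\circ$ in this case.

Let $\Gamma$ be the component of $k$ in $G_z$. It has no low vertex, so $z$
equals the sum in \eqref{re:component}. Suppose this sum has $t$ terms; one
of them is $\lambda_k\rho_k$, with $\lambda_k=z_k>0$. As $\Gamma$ is a tree
with $2t$ edges, the $t$ triples $\{i,p(i),s(i)\}$ have three elements each
and cover $2t+1$ vertices. At least $t+2$ vertices therefore lie in exactly
one triple. These belong to the support of $z$, so $t\le2$.

The coordinates of $z$ sum to zero, whereas those of each $\rho_i$ sum to
$-1$. It follows that $t=2$ and $z=\rho_k-\rho_i$ for some $i<k$. The common
vertex of the two triples has coefficient zero in $z$, so it is a summand of
both $k$ and $i$. Then $j$ is the other summand of $i$, and $j\in F_k^\circ$.

\paragraph{The probability of a clean neighbourhood.}
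In view of (a), it remains to show that, for $m_0=1$, the vertex $k$ is
unclean with probability $\Ot(k^{-3/4})$. If it is unclean, $G$ contains a
walk from $k$ with at most $4D+1$ edges, all distinct, of the following kind.
Its vertices before the last are distinct and not low, and its last vertex is
low or repeats an earlier one.

A label edge $\{u,v\}$ prescribes the label of its larger endpoint. By
\eqref{re:step}, a given walk is therefore present with probability at most
the product of $4/\max(u,v)$ over its label edges. Let $\mu_t(v)$ be the sum
of these products over all potential walks of length $t$ from $k$ to $v$
whose earlier vertices are not low. Let $B_t$ be the set of vertices within
tree distance $t$ of $k$. For bounded $t$ it has $\Ot(1)$ elements, all at
least $k/2$. Induction on $t$ gives
\[
 \mu_t(v)=\Ot\bigl(k^{-1}+\mathbf1\{v\in B_t\}\bigr),
 \qquad\sum_u\mu_t(u)/u=\Ot(k^{-1}).
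\]
Indeed, the second bound follows from the first. A tree step into $v$ sums
$\mu_t$ over $\Ot(1)$ neighbours, and a label step contributes at most
$4\sum_u\mu_t(u)/u$.

Walks ending at a low vertex thus contribute $\Ot(k^{-3/4})$. If a walk closes
a cycle, the cycle contains its last label step, say from $u$ to $v$. The
vertex $v$ is then within bounded tree distance of a vertex visited no later
than $u$. Given the walk up to $u$, there are $\Ot(1)$ ways to finish it, each
with factor at most $4/u$. These walks contribute $\Ot(k^{-1})$.
\end{proof}

\begin{lemma}\label{re:mean}
Let $m_0=1$, and let either $\xi_i=d_i$ for all $i$ or $\xi_i=1$ for all $i$.
Outside an event negligible in $k$, on $\mathcal L_k$ we have
\[
 \sum_{i\le k}\xi_i|F_i^\circ|=\sum_{i\le k}\xi_i(2+\sigma_i)+O(k^{3/4}).
\]
\end{lemma}
\begin{proof}
Let $\mathcal E_i$ be the event that the labels before $i$ are legal and obey
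the two sparseness bounds. On $\mathcal E_i$, all the sets $\mathcal N_i(v)$
have size $\Ot(1)$. The pairs $\{p(i'),s(i')\}$ with $2\le i'<i$ are distinct
subsets of $[p(i)]$, and only $\Ot(1)$ of them are singletons. Those
containing $p(i)$ are exactly the pairs of the elder siblings of $i$. Hence
\[
 |\mathcal N_i(p(i))|=\sigma_i,\qquad
 \sum_{v\le p(i)}|\mathcal N_i(v)|=2i+\Ot(1).
\]
The relation $j\in\mathcal N_i(v)$ is symmetric, so $\mathcal N_i(v)$ meets
$\mathcal N_i(p(i))$ for only $\Ot(1)$ vertices $v$. For $i>\sqrt k$, near
uniformity and tameness at $k$ now give, on $\mathcal E_i$,
\[
 \EE\bigl[|F_i^\circ|\bigm|s(2),\dots,s(i-1)\bigr]
 =2+\sigma_i+\Ot\bigl(i^{-1/2}+k^{1/3}/i\bigr).
\]
These errors and the terms with $i\le\sqrt k$ contribute $\Ot(\sqrt k)$ in
total. Apply Azuma's inequality to the variables
$\xi_i|F_i^\circ|\mathbf1_{\mathcal E_i}=\Ot(1)$, centred at their conditional
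means.
\end{proof}

\section{The legality probability and the total count}\label{sec:legal}

\begin{theorem}[The number of addition chains]\label{le:main}
There is $\gamma_2>0$ such that
\begin{equation}\label{le:pi}
 \pi_n=\gamma_2n^{-3}\bigl(1+O(n^{-1/5})\bigr).
\end{equation}
Consequently, with $\gamma=\sqrt{2\pi}\,\gamma_1\gamma_2$,
\begin{equation}\label{le:formula}
 \boxed{\;\AC_n=\gamma\,n^{n-11/6}\exp\{3a_1(n/2)^{1/3}\}
       \bigl(1+O(n^{-1/5})\bigr).\;}
\end{equation}
\end{theorem}

Formula \eqref{le:formula} follows from \eqref{le:pi},
Corollary~\ref{ai:relaxed} and Stirling's formula. We prove \eqref{le:pi} in
three steps, working under the guided law $\PP_n$.

\subsection{The weight after the last irregular index}
Put $H_k=d_k|F_k^\circ|+\binom{d_k}2$. Call $k\le n$ \emph{regular} if the
profile is tame at $k$ and, in case $\mathcal L_k$ holds, also
\[
 |F_k|\le k^{1/3},\qquad\Bigl|\sum_{j\le k}H_j-3k\Bigr|\le k^{4/5}.
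\]
The profile satisfies the assumptions of Section~\ref{sec:relations} outside
an event negligible in $k$. Since $\sum_{j\le k}d_j=k+q_k-1$,
Lemmas~\ref{ai:typical} and~\ref{re:mean} give, on $\mathcal L_k$ and outside a
negligible event,
\[
 \sum_{j\le k}H_j=2k+\frac k2+\frac k2+O(k^{3/4}).
\]
By Proposition~\ref{re:forbidden}(a), the index $k$ is therefore irregular with
probability $O(k^{-10})$.

Fix a large constant $k_0$. Let $\tau$ be the least integer at least $k_0$ such
that every $k\in[\tau,n]$ is regular, and put
\[
 \Delta_m=\sum_{m<k\le n}\frac{\log k}k
          \bigl(|F_k|-|F_k^\circ|\bigr)\mathbf1_{\mathcal L_k}.
\]
The preceding bound and Proposition~\ref{re:forbidden}(b) give, uniformly in
$n$,
\begin{equation}\label{le:tails}
 \PP_n(\tau>m)=O(m^{-9}),\qquad\EE_n\tau^8=O(1),\qquad
 \EE_n\Delta_m=O(m^{-2/5}).
\end{equation}

\begin{lemma}\label{le:product}
If $\tau\le m\le m'\le n$, then $(m')^3W_{m'}=m^3W_me^{\varepsilon}$, where
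$-\Delta_m-Cm^{-1/5}\le\varepsilon\le Cm^{-1/5}$. In particular,
$m^3W_m\le C\tau^3$ for all $m\le n$.
\end{lemma}
\begin{proof}
We may assume $W_m>0$. Suppose $m<k\le m'$ and $W_{k-1}>0$. Then
$\mathcal L_k$ holds, and regularity gives
\begin{equation}\label{le:continue}
 |F_k|+d_k\le k^{1/3}+\log k\le\tfrac12\sqrt k.
\end{equation}
All children of $k$ thus receive their labels by the first guided rule, and
\[
 \frac{W_k}{W_{k-1}}=\prod_{t=0}^{d_k-1}\Bigl(1-\frac{|F_k|+t}k\Bigr)
 =\exp\Bigl\{-\frac{H_k}k-\frac{d_k(|F_k|-|F_k^\circ|)}k
      +O(k^{-4/3}\log k)\Bigr\}.
\]
By induction this holds for all $m<k\le m'$. Summation by parts and regularity
give
\[
 \sum_{m<k\le m'}\frac{H_k}k=3\log\frac{m'}m+O(m^{-1/5}),
\]
which proves the first assertion. The second follows by starting at $\tau$ and
using that all weights are at most one.
\end{proof}

\subsection{Convergence}
For every $m\le n$, Lemma~\ref{le:product} implies
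\[
 |n^3W_n-m^3W_m|\le C\tau^3
 \bigl(m^{-1/5}+\min(\Delta_m,1)+\mathbf1\{\tau>m\}\bigr).
\]
By \eqref{ex:guided}, \eqref{le:tails} and Cauchy--Schwarz,
\begin{equation}\label{le:truncate}
 n^3\pi_n=\EE_n[m^3W_m]+O(m^{-1/5}).
\end{equation}
Take $m=\lfloor n/2\rfloor$ and $n'\ge n$. The conditional expectation of
$m^3W_m$ given the profile is the same function of $(d_1,\dots,d_m)$ under
$\PP_n$ and $\PP_{n'}$. Its moment of order $5/2$ is bounded under both laws,
by Lemma~\ref{le:product} and \eqref{le:tails}. H\"older's inequality and
Lemma~\ref{ai:transfer}(b) give
\[
 \bigl|\EE_n[m^3W_m]-\EE_{n'}[m^3W_m]\bigr|
 =O\bigl((n^{-1/3})^{3/5}\bigr)=O(n^{-1/5}).
\]
Applying \eqref{le:truncate} to $n$ and to $n'$, we find
$n^3\pi_n-(n')^3\pi_{n'}=O(n^{-1/5})$, uniformly in $n'\ge n$. Hence
$n^3\pi_n=\gamma_2+O(n^{-1/5})$ for some finite $\gamma_2\ge0$.

\subsection{Positivity of the limit}
We first show that $\PP_n(W_n>0)$ is bounded away from zero, by starting the
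chain with a long run of doublings. Fix a large integer $m_0$, put $K=2m_0$,
and let $n>K$.

By Lemma~\ref{ai:typical}, the profile is tame at every $k\in[K,n]$ with
probability at least $1/2$. Hence, for some $q\le K^{1/3}\log^2K$, the event
\[
 q_K=q,\qquad d_k\le\log k\ \text{ and }\ q_k\le k^{1/3}\log^2k
 \quad(K<k\le n)
\]
has probability at least $1/(2K)$. Given $q_K=q$, the first $K$ entries of the
profile are independent of the others, and their law does not depend on $n$.
This law charges the sequence of $K-q+1$ ones followed by $q-1$ twos. A profile
with this beginning which satisfies the displayed conditions is tame at every
$k\in[m_0,n]$, and has $p(i)=i-1$ for $2\le i\le m_0$. There are finitely many
possible $q$, so such profiles have probability bounded below independently of
$n$.

Fix one of them. The labels $s(i)=i-1$ for $2\le i\le m_0$ are legal, and they
are all chosen with probability at least $1/m_0!$. Conditionally on this
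choice, the labelling is nearly uniform after $m_0$. The constant in
Proposition~\ref{re:forbidden}(a) does not depend on $m_0$. If $m_0$ is large
enough, then with conditional probability at least $1/2$ there is no
$k\in[m_0,n]$ for which $\mathcal L_k$ holds and $|F_k|>k^{1/3}$. On this
event, induction using \eqref{le:continue} shows that all labels are legal.
Thus $\PP_n(W_n>0)\ge c_0$ for a constant $c_0>0$.

Now use \eqref{le:tails} to fix $m$ with
$\PP_n(\tau>m\text{ or }\Delta_m>1)\le c_0/2$ for all $n\ge m$. With probability
at least $c_0/2$ we have $W_n>0$, $\tau\le m$ and $\Delta_m\le1$. Then $W_m$ is
a product of at most $m\log m$ factors, each at least $1/2$, and
Lemma~\ref{le:product} bounds $n^3W_n$ below by a positive constant. Hence
$\gamma_2>0$, and Theorem~\ref{le:main} is proved.\qed

\section{The last term and the sumset of a random chain}

\begin{theorem}\label{ty:theorem}
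Let $A$ be uniform among the addition chains of length $n$. With probability
tending to one,
\[
 \frac{n^{1/3}}{5\log^2n}\le\log\max A\le n^{1/3}\log^2n,
 \qquad
 |A+A|=\binom{n+2}2-\frac52n+O(n^{3/4}).
\]
\end{theorem}
\begin{proof}
Lemma~\ref{le:product} and \eqref{le:pi} give $W_n/\pi_n\le C\tau^3$. By
\eqref{ex:guided} and Cauchy--Schwarz,
\[
 \PP(A\in\mathcal E)\le C\,\PP_n(W_n>0,\ A_{n+1}\in\mathcal E)^{1/2}.
\]
It therefore suffices to show that, under $\PP_n$, the probability that all
labels are legal and one of the assertions fails tends to zero.

\paragraph{The sumset.}
If all labels are legal, then $|A_{n+1}+A_{n+1}|=\sum_{k\le n+1}(k-|F_k|)$.
Lemmas~\ref{ai:typical} and~\ref{re:mean} give
$\sum_{k\le n}|F_k^\circ|=5n/2+O(n^{3/4})$. By Proposition~\ref{re:forbidden},
the remaining contribution
\[
 |F_{n+1}|\mathbf1_{\mathcal L_{n+1}}
 +\sum_{k\le n}(|F_k|-|F_k^\circ|)\mathbf1_{\mathcal L_k}
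\]
has expectation $\Ot(n^{7/12})$. Markov's inequality completes this part.

\paragraph{The last term.}
By Lemma~\ref{re:growth}, the values $x_1,\dots,x_n$ meet at least
$n^{1/3}/(3\log^2n)$ dyadic intervals. This gives the lower bound.

For the upper bound, let $h$ be the height of the tree, and assume tameness at
$n$. If a generation has $w$ vertices, then $q_k\le(1+\log n)w$ for each vertex
$k$ in it. Hence $h\le(1+\log n)\sum_{k\le n}1/q_k$. By
Lemma~\ref{ai:transfer}(c), we may assume $h\le n^{2/3}\log^{3/2}n$.

Let $\bar x_i$ be the expectation of $x_i$ given the profile. Near uniformity
gives
\[
 \bar x_i\le\bar x_{p(i)}+\frac2{p(i)}\sum_{j\le p(i)}\bar x_j.
\]
Depth is nondecreasing in the index, and a vertex $i$ of depth $\ell$ has
$p(i)\ge\ell$. Also $\sum_{j\le p}j^\kappa\le p^\kappa+p^{\kappa+1}/\kappa$ for
$\kappa>0$. Induction therefore yields
\[
 \bar x_i\le i^\kappa\prod_{\ell=1}^{\operatorname{depth}(i)}
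          \Bigl(1+\frac2\kappa+\frac2\ell\Bigr).
\]
With $\kappa=n^{1/3}$, this gives $\log\sum_i\bar x_i=O(n^{1/3}\log^{3/2}n)$.
The upper bound follows from Markov's inequality.
\end{proof}

\section{Finite counts}
The case $n=3$ illustrates the weights in \eqref{ex:sum}. Legality forces
$d_1=1$ and $x_2=2$. For the profile $(1,1,1)$, the choice $x_3=3$ gives
$F_3=\{1\}$ and leaves two legal labels, while $x_3=4$ leaves three. The profile
$(1,2,0)$ has two legal labellings of weight $1/2$, both with value set
$\{1,2,3,4\}$. The total is $\AC_3=6$.

Table~\ref{tab:finite} lists some known counts. They are far from the asymptotic
regime. The coincidences other than \eqref{in:exchange} become rare only when
the values, of size $\exp(n^{1/3+o(1)})$, are much larger than the number of
pairs of terms. The table should therefore not be read as an estimate of
$\gamma$.

\begin{table}[htbp]
 \centering
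 \begin{tabular}{@{}rrr@{}}
 \toprule
 $n$ & $\AC_n$ & $\AC_n\big/\bigl(n^{n-11/6}e^{3a_1(n/2)^{1/3}}\bigr)$\\
 \midrule
 5 & 135 & $1.1\cdot10^4$\\
 10 & 10\,917\,343 & $1.2\cdot10^4$\\
 15 & 23\,529\,845\,888\,598 & $7.1\cdot10^3$\\
 \bottomrule
 \end{tabular}
 \caption{Exact counts from \cite{OEIS} and their rounded normalizations.}
 \label{tab:finite}
\end{table}

\section{Further questions}
The constant $\gamma$ records every accidental coincidence among the small terms
of a chain. Formula \eqref{ex:guided} gives an unbiased estimator of $\AC_n$,
which could be used to approximate $\gamma$. A certified value would require
effective constants in Section~\ref{sec:relations}.

It would also be interesting to know whether $n^{-1/3}\log\max A$ converges in
probability. Finally, one may count only the chains from which no term other
than the last can be deleted. The compacted trees of \cite{EFW21} are a natural
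comparison model for these, but the deletion condition is not captured by the
exploration of Section~\ref{sec:exact}.

\begin{thebibliography}{99}
\bibitem{Bra39}
A.~Brauer, On addition chains,
\emph{Bulletin of the American Mathematical Society} \textbf{45} (1939),
736--739.

\bibitem{DDV26}
J.-M.~De Koninck, N.~Doyon and W.~Verreault,
On the distribution of the minimal length of addition chains,
preprint (2026), arXiv:2609.28374.

\bibitem{EFW21}
A.~Elvey Price, W.~Fang and M.~Wallner,
Compacted binary trees admit a stretched exponential,
\emph{Journal of Combinatorial Theory, Series A} \textbf{177} (2021), 105306.

\bibitem{Erd60}
P.~Erd\H os, Remarks on number theory III. On addition chains,
\emph{Acta Arithmetica} \textbf{6} (1960), 77--81.

\bibitem{FYZ21}
M.~Fuchs, G.-R.~Yu and L.~Zhang,
On the asymptotic growth of the number of tree-child networks,
\emph{European Journal of Combinatorics} \textbf{93} (2021), 103278.

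\bibitem{HK08}
R.~van der Hofstad and M.~Keane,
An elementary proof of the hitting time theorem,
\emph{American Mathematical Monthly} \textbf{115} (2008), 753--756.

\bibitem{ISV15}
D.~Ioffe, S.~Shlosman and Y.~Velenik,
An invariance principle to Ferrari--Spohn diffusions,
\emph{Communications in Mathematical Physics} \textbf{336} (2015), 905--932.

\bibitem{Knu97}
D.~E.~Knuth, \emph{The Art of Computer Programming, Volume~2: Seminumerical
Algorithms}, third edition, Addison-Wesley, 1997.

\bibitem{MS26}
V.~J.~Maci\'a and B.~Stufler,
Full asymptotic enumeration of tree-child networks via an Airy semigroup,
preprint (2026), arXiv:2612.06641.

\bibitem{OEIS}
OEIS Foundation, \emph{The On-Line Encyclopedia of Integer Sequences}, entry
A008933 (M.~Torelli, with further terms by D.~B.~Wilson).
\url{https://oeis.org/A008933}.

\bibitem{PV26}
M.~Pons Viver, Counting tree-child and reticulation visible networks,
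preprint (2026), arXiv:2611.32460.

\bibitem{Sch37}
A.~Scholz, Aufgabe 253,
\emph{Jahresbericht der Deutschen Mathematiker-Vereinigung} \textbf{47} (1937),
41--42.

\bibitem{Tor06}
M.~Torelli, Increasing integer sequences and Goldbach's conjecture,
\emph{RAIRO Theoretical Informatics and Applications} \textbf{40} (2006),
107--121.

\bibitem{Wal26}
M.~Wallner, The decompressed tree size of $k$-ary chains,
preprint (2026), arXiv:2604.18617.
\end{thebibliography}
\end{document}
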